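\documentclass[aps,pra,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Spin squeezing in dipolar spinor condensates beyond the single mode approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how spatial excitations change the spin squeezing generated by dipolar interactions in a spin-$F$ Bose-Einstein condensate. We keep an arbitrary fixed number of spatial modes and let the atom number $N$ grow at fixed mean-field couplings. For a uniform condensate in a triaxial ellipsoid we prove Heisenberg scaling, $\xi^2\propto 1/N$, under a stability condition that does not depend on the number of modes. It is reached at the time $\ln N/(2\lambda)+O(1)$, with $\lambda$ given by the demagnetizing factors. The proof also covers the single mode model at every anisotropy away from its bifurcation points. We then prove that the shape is essential. For a weakly dipolar ferromagnetic condensate in a harmonic trap, or in any convex box other than an ellipsoid, the inclusion of enough modes confines unbounded squeezing to a vanishing fraction of times, however long one waits.
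\end{abstract}
\maketitle

\section{Introduction}

Spin squeezing improves the precision of atomic interferometers beyond that of independent atoms \cite{Kitagawa,Wineland}. Its two standard sources are one-axis twisting and two-axis countertwisting (TACT) \cite{Kitagawa}. The first gives a squeezing parameter $\xi^2\propto N^{-2/3}$. The second gives the Heisenberg scaling $\xi^2\propto N^{-1}$, which is the best possible.

Kajtoch and Witkowska \cite{KW} observed that TACT occurs naturally in an anisotropically trapped spin-1 condensate with dipolar interactions. They used the single mode approximation (SMA), in which all atoms share one spatial wave function. They found numerically that the TACT level of squeezing is reached, and that the contact and one-body nematic terms have little effect. A truncated hierarchy of moments explained the scaling when the separatrices cross at a right angle. They also anticipated an extension to higher spins.

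Collective spin models of this kind have been analyzed for general twisting tensors \cite{Opatrny,Hu} and through the geometry of their separatrices \cite{Munoz}. A recent large-$N$ analysis of pure TACT gives $\xi^2\simeq3.91/N$ for spin-$1/2$ atoms \cite{Duha}. Other routes to Heisenberg scaling in spinor condensates have also been proposed \cite{Zhang,Optical}. Less is known when spatial modes are included. For lattice spins, spin-wave theory and simulations indicate that TACT survives if an engineered exchange interaction stabilizes the nonuniform modes \cite{Koyluoglu,Bahamnia,Duha}. For one-axis twisting in two-component condensates, noncondensed atoms impose a finite limit on the squeezing in the thermodynamic limit \cite{Sinatra1,Sinatra2}.

The dipolar condensate poses a further difficulty, because its magnetic field varies across the cloud and couples the total spin to spin waves. Heisenberg scaling requires a spin variance of order one among $N$ atoms, so even a weak coupling matters. To our knowledge, it has not been determined whether the prediction of Ref.~\cite{KW} holds without the SMA.

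Here we show that the answer depends on the shape of the cloud. We start from the mean-field phase space and use the classical fact that the field inside a uniformly magnetized ellipsoid is uniform \cite{Osborn,Kittel}. For a triaxial ellipsoid we prove that the full quantum evolution reaches Heisenberg scaling, for any spin and with all contact and nematic terms retained (Theorem~\ref{th:1}). With one mode, the same proof establishes the scaling found in Ref.~\cite{KW} at every nonzero angle between the separatrices. For harmonic traps and nonellipsoidal convex boxes we prove an uncertainty relation between three instants of time, which bounds the squeezing independently of $N$ (Theorem~\ref{th:2}). The proofs are given in the appendices.

\section{The model}

We consider $N$ bosons of integer spin $F\ge1$ in zero magnetic field, and set $\hbar=1$. The Hamiltonian is
\begin{equation}\label{eq:H}
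\hat H=\int d^3r\left[\hat\Psi_i^\dagger h\hat\Psi_i
+\frac{1}{2N}\hat\Psi_i^\dagger\hat\Psi_j^\dagger U_{ij,kl}\hat\Psi_l\hat\Psi_k
+\frac{g}{2N}:\!\hat{\mb m}\cdot\V\hat{\mb m}\!:\right],
\end{equation}
with a sum over repeated spin indices. Here $h$ is the kinetic plus trap energy, $\hat{\mb m}=\hat\Psi^\dagger\mb F\hat\Psi$ is the spin density, and $\mb F$ is the vector of spin matrices. The contact interaction $U$ equals $g_S$ on pairs of total spin $S=0,2,\dots,2F$. We write $G=g_{2F}$ and assume $G\ge0$ and $g>0$.

The operator $\V$ is the principal-value convolution with $(\delta_{ab}-3r_ar_b/r^2)/r^3$. In Fourier space it multiplies by $4\pi(k_ak_b/k^2-\delta_{ab}/3)$. It is therefore bounded and symmetric on $L^2$, and
\begin{equation}\label{eq:V}
\V\ge-\frac{4\pi}{3},\qquad
\V(\rho\,\mb a)=-\nabla(\mb a\cdot\nabla W)-\frac{4\pi}{3}\rho\,\mb a ,
\end{equation}
where $\mb a$ is a constant vector and $W=\rho*(1/r)$ is the Newtonian potential of the density $\rho$. For $F=1$, Eq.~\eqref{eq:H} is the Hamiltonian of Ref.~\cite{KW}, with $g=Nc_d$, $g_2=N(c_0+c_2)$ and $g_0=N(c_0-2c_2)$.

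The container is either a harmonic trap or a \emph{box}. By a box we mean a bounded convex domain of unit volume with Neumann boundary conditions. This describes a uniform condensate without a healing layer at the wall. Densities are extended by zero outside the box.

\subsection{Expansion in spatial modes}

Let $\phi_0>0$ be the normalized minimizer of $\langle\phi,h\phi\rangle+\frac G2\int|\phi|^4$, with chemical potential $\mu$. In a box $\phi_0=1$. Let $\phi_0,\phi_1,\dots$ be real orthonormal eigenfunctions of $h+G\phi_0^2-\mu$, with eigenvalues $0=\epsilon_0<\epsilon_1\le\dots$.

The interactions in Eq.~\eqref{eq:H} need an ultraviolet cutoff. We keep the $M$ modes below an arbitrary cutoff energy,
\begin{equation}
\hat\Psi_m(\mb r)=\sum_{j=0}^{M-1}\phi_j(\mb r)\,\hat a_{jm},
\end{equation}
together with all interactions among them. The SMA is the case $M=1$.

We let $N\to\infty$ at fixed $g$, $g_S$ and $M$. For a given atomic species this corresponds to a container whose linear size grows in proportion to $N$. The symbols $c$ and $C$ denote positive constants that may change from line to line. They may depend on the model, including $M$, but never on $N$ or on time.

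\subsection{Time evolution}

The initial state is the spin coherent state
\begin{equation}\label{eq:init}
\Psi(0)=(\phi_0\chi_{\mb n})^{\otimes N},\qquad (\mb n\cdot\mb F)\chi_{\mb n}=F\chi_{\mb n},
\end{equation}
polarized along a unit vector $\mb n$. It evolves without pulses or other control, $\Psi(t)=e^{-i\hat Ht}\Psi(0)$.

\subsection{Spin squeezing parameter}

We use the Wineland parameter \cite{Wineland} of the total spin $\hat{\mb J}=\int\hat{\mb m}$, which includes the atoms in all modes:
\begin{equation}
\xi^2=\frac{2NF}{|\langle\hat{\mb J}\rangle|^2}\,
\min_{\mb e\perp\langle\hat{\mb J}\rangle,\ |\mb e|=1}\|(\mb e\cdot\hat{\mb J})\Psi\|^2 .
\end{equation}
We set $\xi^2=\infty$ if the mean spin vanishes. No spin variance exceeds $(NF)^2$, so the uncertainty relation gives $\xi^2\ge1/(2NF)$ in every state.

\section{The mean-field phase space}

A mean-field state is a normalized spinor wave function $u$ in the retained modes, taken up to a phase. Its spin density is $\mb m=u^\dagger\mb Fu$, its spin per atom is $\mb s=\int\mb m$, and its energy per atom is
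\begin{equation}
\E=\E_0+\frac g2\int\mb m\cdot\V\mb m,\qquad
\E_0=\langle u,hu\rangle+\frac12\int\langle u\otimes u,U\,u\otimes u\rangle .
\end{equation}
The equation $i\dot u=\partial\E/\partial\bar u$ defines a flow $\Theta_t$ with generator $Xf=\{f,\E\}$. The Poisson bracket obeys $\{s_x,s_y\}=s_z$. Since $\E_0$ is invariant under spin rotations, only the dipolar torque changes the spin:
\begin{equation}\label{eq:torque}
X\mb s=g\boldsymbol\tau,\qquad \boldsymbol\tau=\int(\V\mb m)\times\mb m .
\end{equation}
Define the symmetric matrix $D$ by $D\mb a=\int\phi_0^2\,\V(\phi_0^2\mb a)$. Let $\kappa(u)$ be the fraction of atoms outside the mode $\phi_0$. The dynamics reduces to the submanifold $\kappa=0$ in two cases.

(a) \emph{One mode.} Here $\kappa\equiv0$ and $\boldsymbol\tau=(D\mb s)\times\mb s$.

(b) \emph{An ellipsoidal box with any number of modes.} Inside an ellipsoid with semiaxes $L_x,L_y,L_z$ the potential is $W=\mathrm{const}-2\pi\sum_a\nu_ar_a^2$, where
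\begin{equation}
\nu_a=\frac{L_xL_yL_z}{2}\int_0^\infty\frac{dw}{(L_a^2+w)\sqrt{(L_x^2+w)(L_y^2+w)(L_z^2+w)}}
\end{equation}
are the demagnetizing factors \cite{Osborn}. A uniform spin density $\mb s$ thus produces the uniform field $D\mb s$, and $D$ has the eigenvalues $D_a=4\pi(\nu_a-1/3)$. Write $\mb m=\mb s+\delta\mb m$, with $\int\delta\mb m=0$. The cross terms vanish, and
\begin{equation}\label{eq:split}
\int\mb m\cdot\V\mb m=\mb s\cdot D\mb s+\int\delta\mb m\cdot\V\delta\mb m,\qquad
\boldsymbol\tau=(D\mb s)\times\mb s+\int(\V\delta\mb m)\times\delta\mb m .
\end{equation}
Both remainders are $O(\kappa)$. The kinetic and contact energies also have no terms linear in the excited amplitudes, because $\int\phi_j=0$ for $j\ge1$. Hence the flow preserves $\kappa=0$. This is the mechanism behind Kittel's uniform mode of a ferromagnet \cite{Kittel}.

Assume that the eigenvalues of $D$ are distinct. In case (b) this means that the ellipsoid is triaxial. Label the principal axes so that
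\begin{equation}
\Delta_x=D_x-D_z>0,\qquad \Delta_y=D_z-D_y>0 ,
\end{equation}
and put $\mb e_\pm=(\sqrt{\Delta_x},\mp\sqrt{\Delta_y},0)/\sqrt{\Delta_x+\Delta_y}$. In both cases Eq.~\eqref{eq:torque} becomes
\begin{equation}\label{eq:sep}
X(\mb e_\pm\cdot\mb s)=\pm\lambda\,\frac{s_z}{F}\,\mb e_\pm\cdot\mb s+O(\kappa),\qquad
\lambda=gF\sqrt{\Delta_x\Delta_y}.
\end{equation}
The state $u_*=\phi_0\chi_{\mb z}$ is a saddle fixed point. Its separatrices on the Bloch sphere are the great circles $\mb e_\pm\cdot\mb s=0$. A state that spreads along the outgoing separatrix therefore stays in a plane, whatever the anisotropy.

In case (b) we also need the excited modes to be stable at the saddle. Appendix~\ref{ap:geom} shows that this holds for every $M$ if
\begin{equation}\label{eq:stab}
\frac{4\pi}{3}gF^2\le G,\qquad 4\pi\nu_z\,gF<\epsilon_1 .
\end{equation}
There is no condition on the couplings $g_S$ with $S<2F$.

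\section{Spin squeezing}

Linearizing Eq.~\eqref{eq:sep} gives the familiar Gaussian approximation
\begin{equation}\label{eq:gauss}
\xi_{\rm G}^2(t)=e^{-2r(t)},\qquad
\sinh r(t)=\frac{\Delta_x+\Delta_y}{2\sqrt{\Delta_x\Delta_y}}\,\sinh\lambda t .
\end{equation}
It satisfies $ce^{-2\lambda t}\le\xi_{\rm G}^2\le e^{-2\lambda t}$. Meanwhile the state spreads along the separatrix over an angle of order
\begin{equation}
\sigma(t)=e^{\lambda t}/\sqrt N .
\end{equation}
Heisenberg scaling requires $\sigma$ of order one, where the state is no longer Gaussian and the linearization is not justified. Our first result controls the exact squeezing up to that point.

\begin{theorem}\label{th:1}
Consider either (a) $M=1$ with distinct eigenvalues of $D$, or (b) a triaxial ellipsoidal box obeying Eq.~\eqref{eq:stab}, with any $M$. Let $\mb n=\mb z$. There are constants $C$ and $\sigma_0>0$ such that
\begin{equation}\label{eq:main}
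\left|\frac{\xi^2(t)}{\xi_{\rm G}^2(t)}-1\right|\le C\sigma(t)\le\frac12
\end{equation}
for all $N$ and $t\ge0$ with $\sigma(t)\le\sigma_0$. The mean number of atoms outside $\phi_0$ stays below $C$ during this time. In particular, for $N\ge\sigma_0^{-2}$,
\begin{equation}
\frac{1}{2NF}\le\xi^2(t_N)\le\frac{2}{\sigma_0^2N},\qquad
t_N=\frac{\ln(\sigma_0^2N)}{2\lambda}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{ap:scaling}. The torque due to excited modes is of order one, and the contraction along $\mb e_-$ prevents it from accumulating. The main task is to control the tails of the state far from the saddle, where this contraction turns into expansion.

Since Eq.~\eqref{eq:main} is two-sided, $\ln N/(2\lambda)+O(1)$ is also the earliest time at which this evolution gives $\xi^2=O(1/N)$. The function $\xi_{\rm G}^2$ does not depend on $M$. Hence, for any sequence $b_N\to\infty$, one can let $M\to\infty$ slowly enough with $N$ and still reach $\xi^2\le b_N/N$.

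For $F=M=1$ the twisting part of the Hamiltonian is written in Ref.~\cite{KW} as $3\alpha\hat J_Z^2+\beta(\hat J_X^2-\hat J_Y^2)$, where $X,Y,Z$ are the trap axes. Table~\ref{tab:1} gives our result in that notation. The times agree to leading order with the earlier estimates at the TACT points $\beta=\alpha$ and $\beta\gg\alpha$, and they supply the dependence on the anisotropy elsewhere. The exponent of $N$ is the same for every fixed $\beta>0$ other than $3\alpha$, and the contact and nematic terms do not change it.

\begin{table}[h]
\caption{Scaling laws for $F=M=1$ and $\alpha,\beta>0$, in the units of Ref.~\cite{KW}. The third column is the time at which Heisenberg scaling is first reached, up to $O(1/N)$.}\label{tab:1}
\begin{tabular}{|c|c|c|c|}
\hline
Regime and initial axis & $\xi^2$ & Time, Theorem~\ref{th:1} & Time estimated in Ref.~\cite{KW}\\
\hline\hline
$\beta<3\alpha$, axis $X$ & $\propto 1/N$ & $\ln N/[4N\sqrt{2\beta(3\alpha-\beta)}]$ & $\ln(2N)/[2N(3\alpha+\beta)]$\\
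\hline
$\beta>3\alpha$, axis $Z$ & $\propto 1/N$ & $\ln N/[4N\sqrt{\beta^2-9\alpha^2}]$ & $\ln(2N)/(4N\beta)$\\
\hline
\end{tabular}
\end{table}

The stability condition is mild. For a convex box of diameter $L$ and atoms of mass $m_{\rm at}$ one has $\epsilon_1\ge\pi^2\hbar^2/(2m_{\rm at}L^2)$ \cite{Payne}, and the middle demagnetizing factor obeys $\nu_z<1/2$. For $^{87}$Rb with $F=1$, where $c_d\simeq2.15\times10^{-54}\,$J\,m$^3$, Eq.~\eqref{eq:stab} then holds at the density $10^{14}\,$cm$^{-3}$ for all diameters up to $16\,\mu$m.

In other containers the torque has a part that is linear in the excited amplitudes. Its vacuum fluctuations are of order $g\sqrt N$, and they oscillate at the frequencies of the excited modes. Our second result shows that no choice of initial direction, measurement axis or waiting time removes this noise over an interval of time.

\begin{theorem}\label{th:2}
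Let the contact interaction be ferromagnetic, $g_S>G$ for $S<2F$. Let the container be a harmonic trap or a box that is not an ellipsoid. For every sufficiently large $M$ there are $g_*,c,C>0$ such that, for each $0<g<g_*$ and each initial direction $\mb n$,
\begin{equation}\label{eq:three}
\max_{i=1,2,3}\xi^2(t_i)\ge cg^2\left[(t_2-t_1)(t_3-t_2)\ell-C\ell^4\right]-o(1)
\end{equation}
whenever $t_1<t_2<t_3$ and $\ell=t_3-t_1\le1$. The term $o(1)$ vanishes as $N\to\infty$, uniformly in the three times.
\end{theorem}

The proof is in Appendix~\ref{ap:floor}. Take equally spaced times with a small fixed spacing $t_0$. Then, for large $N$ and \emph{every} $t$,
\begin{equation}
\max\{\xi^2(t),\,\xi^2(t+t_0),\,\xi^2(t+2t_0)\}\ge cg^2 .
\end{equation}

Equation~\eqref{eq:three} also limits how often strong squeezing can occur. Let $0<\delta\le g^2$ and $\ell_0=(\delta/g^2)^{1/4}$. Suppose that $\xi^2\le\delta$ on a fraction $\theta$ of an interval of length $\ell_0$. This set contains three points with gaps of at least $\theta\ell_0/3$, so Eq.~\eqref{eq:three} gives $\theta^3\le C\ell_0+o(1)$. Covering a unit interval by such intervals, we obtain
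\begin{equation}\label{eq:measure}
\limsup_{N\to\infty}\ \sup_t\ \big|\{t'\in[t,t+1]:\xi^2(t')\le\delta\}\big|\le C(\delta/g^2)^{1/12},
\end{equation}
where $|\cdot|$ is the Lebesgue measure. Thus any law $\xi^2\to0$, however slow, can hold only on a vanishing fraction of times. In the ellipsoid, by contrast, $\xi^2\le C/N$ on the whole interval $[t_N-1,t_N]$.

\section{Summary}

We have proved that dipolar interactions alone generate Heisenberg scaling in a multimode spin-$F$ condensate that uniformly fills a stable triaxial ellipsoid. The single mode result of Ref.~\cite{KW} follows as a special case, apart from its fitted prefactor, and extends to all spins and all nondegenerate anisotropies. For weakly dipolar ferromagnetic gases, ellipsoids are the only convex boxes in which unbounded squeezing can persist for a finite time. In a harmonic trap it cannot, so there the SMA fails qualitatively as $N\to\infty$ at fixed $g$.

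The results have the following limits. They assume a fully condensed initial state, no atom losses and ideal box walls. The constants depend on the cutoff, and we have not determined the optimal prefactor of $1/N$. Theorem~\ref{th:2} does not exclude isolated instants of strong squeezing, and it does not cover strong dipolar coupling. Ellipsoids with two or three equal axes are covered by neither theorem.

\appendix

\section{Phase-space representation}\label{ap:husimi}

There are $K=M(2F+1)$ one-particle states, labeled here by Greek indices. The phase space is $\mathbb{CP}^{K-1}$, with the distance $d(u,u')=\arccos|\langle u,u'\rangle|$. Let $du$ be the invariant measure of total mass $\binom{N+K-1}{K-1}$. For an $N$-particle vector $\Phi$, a function $f$ and a weight $w\ge0$, define
\begin{equation}
\Phi(u)=\langle u^{\otimes N},\Phi\rangle,\qquad
T(f)=\int f(u)\,|u^{\otimes N}\rangle\langle u^{\otimes N}|\,du,\qquad
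\|\Phi\|_w^2=\int w\,|\Phi(u)|^2du .
\end{equation}
Then $T(1)=1$, and $|\Phi(u)|^2du$ is the Husimi measure. Since $T(f)$ is a multiplication followed by an orthogonal projection, $\|T(f)\Phi\|\le\|\Phi\|_{|f|^2}$.

\emph{Few-body operators.} The operator $T(f)$ is the restriction to $N$ particles of $\pi^{-K}\int f(z/|z|)|z\rangle\langle z|\,d^{2K}z$, where $|z\rangle$ are Glauber coherent states. The radial integration replaces $|z|^2$ by $N+K$ and $|z|^4$ by $(N+K)(N+K+1)$. Thus
\begin{equation}
\hat a_\alpha\hat a_\beta^\dagger=(N+K)\,T(u_\alpha\bar u_\beta),\qquad
\hat a_\alpha\hat a_\beta\hat a_\gamma^\dagger\hat a_\delta^\dagger=(N+K)(N+K+1)\,T(u_\alpha u_\beta\bar u_\gamma\bar u_\delta).
\end{equation}
In particular $\hat{\mb J}=(N+K)T(\mb s)$. More generally, let $\hat O$ be a one-body operator plus $1/N$ times a two-body operator, with mean-field value $No(u)$. Antinormal ordering gives
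\begin{equation}\label{eq:symbol}
\hat O=T(No+o'),\qquad |o'|\le C .
\end{equation}

\emph{Equation of motion.} Let $\hat O$ conserve the atom number and have the normal symbol $O(\bar z,z)$. Put $Q=|\langle z|\Phi\rangle|^2$. Then $\langle z|\hat O\Phi\rangle\langle\Phi|z\rangle=O(\bar z,z+\bar\partial)Q$, with the derivatives placed on the right. For at most two-body operators and $f\in C^2$, integration by parts gives
\begin{equation}\label{eq:parts}
\langle\Phi,T(f)\hat O\Phi\rangle=\int\frac{d^{2K}z}{\pi^K}\,Q
\left[fO-\bar\partial_\alpha(f\partial_\alpha O)+\tfrac12\bar\partial_\alpha\bar\partial_\beta(f\partial_\alpha\partial_\beta O)\right].
\end{equation}
For real $f$ and $\hat O=\hat H$, twice the imaginary part is the expectation of $i[\hat H,T(f)]$. The terms without derivatives of $f$ are real and drop out. After the radial integration we find
\begin{equation}\label{eq:L}
i[\hat H,T(f)]=T(\LL f),\qquad \LL=X+N^{-1}\mathcal D .
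\end{equation}
Here $\mathcal D$ is a second-order differential operator with smooth, $N$-independent coefficients and no zeroth-order term. Its principal part is $\im[(\partial_\alpha\partial_\beta\E)\,\bar\partial_\alpha\bar\partial_\beta]$. For the Bose-Hubbard model this exact equation is due to Trimborn, Witthaut and Korsch \cite{Trimborn}. Taking instead the real part of Eq.~\eqref{eq:parts} with $\hat O=\hat J_z$ gives
\begin{equation}\label{eq:Jz}
\re\langle\Phi,T(f)\hat J_z\Phi\rangle=\int\left[(N+K)s_zf+O(|\nabla f|)\right]|\Phi(u)|^2du .
\end{equation}

\emph{Weighted bound.} The overlap of two product states has modulus $\cos^Nd\le e^{-Nd^2/2}$. Hence, for each $k$,
\begin{equation}\label{eq:kernel}
\int[1+Nd(u,u')^2]^k\cos^Nd(u,u')\,du\le C_k .
\end{equation}
Suppose that $w(u)\le C[1+Nd(u,u')^2]^kw(u')$ for all $u,u'$. The Cauchy-Schwarz inequality gives
$|(T(o)\Phi)(u)|^2\le C\int\cos^Nd(u,u')\,|o(u')\Phi(u')|^2du'$.
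Multiplying by $w(u)$ and integrating, we get
\begin{equation}\label{eq:schur}
\|T(o)\Phi\|_w\le C\|\Phi\|_{|o|^2w}.
\end{equation}

\emph{Products and commutators.} In Appendix~\ref{ap:floor} we use the standard operator-norm estimates
\begin{equation}\label{eq:BT}
T(f)T(f')=T(ff')+O(1/N),\qquad -iN[T(f),T(f')]=T(\{f,f'\})+O(1/N).
\end{equation}
They hold uniformly for smooth $f,f'$ in bounded subsets of $C^3$ \cite{Charles}.

\section{Geometry-dependent properties}\label{ap:geom}

\subsection{Stability in an ellipsoid}

Near the saddle we use coordinates $v\perp u_*$ defined by $u\propto u_*+v$. The spin components of $v$ are $v_m(\mb r)$. To first order the spin density changes by
\begin{equation}
\mb m_1=(\sqrt{2F}\,\re v_{F-1},\ \sqrt{2F}\,\im v_{F-1},\ 2F\,\re v_F).
\end{equation}
To second order $s_z=F-\sum_m(F-m)\|v_m\|^2$. The operator $U-G$ annihilates the symmetric pairs with projections $(F,F)$ and $(F,F-1)$, and it conserves the total projection. The quadratic part of the energy is therefore
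\begin{equation}\label{eq:E2}
\E^{(2)}=\langle v,hv\rangle+2G\|\re v_F\|^2-gFD_z\|v_{F-1}\|^2
+\frac g2\int\mb m_1\cdot\V\mb m_1+\sum_{m\le F-2}\gamma_m\|v_m\|^2,
\end{equation}
with real constants $\gamma_m$.

Split $v=v^\parallel+v^\perp$ into its parts in $\phi_0$ and in the excited modes. By Eq.~\eqref{eq:split} they decouple in $\E^{(2)}$. Each component with $m\le F-2$ also decouples, and the linearized flow conserves its norm. By Eq.~\eqref{eq:V}, the part of $\E^{(2)}$ containing $v_F^\perp$ and $v_{F-1}^\perp$ is at least
\begin{equation}
\epsilon_1\|v_F^\perp\|^2+2\Big(G-\frac{4\pi}{3}gF^2\Big)\|\re v^\perp_F\|^2+(\epsilon_1-4\pi\nu_zgF)\|v^\perp_{F-1}\|^2 .
\end{equation}
This is positive definite under Eq.~\eqref{eq:stab}. Adding $\sum_{m\le F-2}\|v_m^\perp\|^2$ to that part of $\E^{(2)}$ gives a positive definite quadratic form $q_\perp(v^\perp)$, conserved by the linearized flow.

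Let $\mb s_1$ be the linear part of $\mb s$, and set
\begin{equation}
q=(\mb e_+\cdot\mb s_1)^2+(\mb e_-\cdot\mb s_1)^2+\sum_{m\le F-2}\|v_m^\parallel\|^2+q_\perp .
\end{equation}
This form is positive definite in $v$. By Eq.~\eqref{eq:sep}, near the saddle it obeys
\begin{equation}\label{eq:q}
Xq\le2\lambda q+Cq^{3/2}.
\end{equation}
For $M=1$ in any container the components $m\le F-2$ decouple for the same reasons, and Eq.~\eqref{eq:q} holds with $q_\perp$ omitted.

\subsection{The torque in other containers}

We now make the assumptions of Theorem~\ref{th:2}. Up to a constant,
\begin{equation}\label{eq:E0}
\E_0=\langle u,(h+G\phi_0^2-\mu)u\rangle+\frac G2\int(|u|^2-\phi_0^2)^2+\frac12\int\langle u\otimes u,(U-G)\,u\otimes u\rangle .
\end{equation}
All three terms are nonnegative. They vanish exactly when $u=\phi_0\zeta$ and $\zeta\otimes\zeta$ has total spin $2F$, which is equivalent to $|\zeta^\dagger\mb F\zeta|=F$. The minimizers of $\E_0$ thus form the sphere $\mathcal S=\{\phi_0\chi_{\mb n}\}$.

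Write $\tau_{\mb e}=\mb e\cdot\boldsymbol\tau$. We claim that for all sufficiently large $M$ there is $\Gamma>0$ such that
\begin{equation}\label{eq:Gamma}
\{\tau_{\mb e},\{\tau_{\mb e},\E_0\}\}(\phi_0\chi_{\mb n})\ge\Gamma
\quad\text{for all orthonormal }\mb n,\mb e .
\end{equation}
At a minimum of $\E_0$ the left side is the second derivative of $\E_0$ along the Hamiltonian vector of $\tau_{\mb e}$. By Eq.~\eqref{eq:E0} it is positive if that vector has a component in an excited mode.

The variation of the torque is $\int\delta\mb m\cdot\mb b$, with $\mb b=\mb e\times\V\mb m-\V(\mb e\times\mb m)$. The component of the Hamiltonian vector in mode $j\ge1$ is thus $-i(\mb b_j\cdot\mb F)\chi_{\mb n}$, where $\mb b_j=\int\phi_j\phi_0\mb b$ is real. Its squared norm is at least $F|\mb b_j|^2/2$.

Suppose that $\mb b_j=0$ for all $j\ge1$. By completeness $\mb b$ is constant in the container. Choose axes with $\mb n=\mb x$ and $\mb e=\mb z$. Equation~\eqref{eq:V} with $\rho=\phi_0^2$ gives
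\begin{equation}
\mb b=F\,(2W_{xy},\ W_{yy}-W_{xx},\ W_{yz}),
\end{equation}
where subscripts denote derivatives.

(a) In a harmonic trap, $W_{xy}$ is constant and square integrable on $\mathbb R^3$, so it vanishes. The Fourier transform of $\rho$ then obeys $k_xk_y\tilde\rho=0$, which contradicts $\int\rho=1$.

(b) In a box, the constancy of $W_{xy}$ and $W_{yz}$ gives $W_{xxy}=W_{xyy}=W_{xyz}=W_{yyz}=W_{yzz}=0$. The constancy of $W_{yy}-W_{xx}$ then gives $W_{xxx}=W_{yyy}=W_{xxz}=0$. Finally $\nabla^2W=-4\pi$ gives $W_{xzz}=W_{zzz}=0$. So $W$ is quadratic in the box. A bounded convex domain whose Newtonian potential is quadratic inside it is an ellipsoid. This is the theorem of Dive and Nikliborc \cite{Dive,Nikliborc}, proved for Lipschitz boundaries in Ref.~\cite{Kang}. We again have a contradiction.

Thus for each pair $(\mb n,\mb e)$ some $\mb b_j$ with $j\ge1$ is nonzero. Each $\mb b_j$ is continuous on the compact set of such pairs, so finitely many modes suffice for all of them. Compactness then gives Eq.~\eqref{eq:Gamma}.

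\section{Scaling of the squeezing near the saddle}\label{ap:scaling}

We prove Theorem~\ref{th:1}. Throughout, $t\ge0$, $\sigma(t)\le1$ and $d=d(u,u_*)$. The notation $a\asymp b$ means $cb\le a\le Cb$. Errors will be bounded by multiples of
\begin{equation}
\omega(t)=\sigma(t)+e^{-\lambda t},\qquad\text{for which}\quad\int_0^t\omega\,dt'\le2/\lambda .
\end{equation}
This integrability keeps the constants bounded over a time of order $\ln N$.

\subsection{A weight that follows the spreading state}

We construct an escape function, in the spirit of the semiclassical analysis of hyperbolic orbits \cite{Gerard}. Fix a small $q_0>0$. Put $\theta=\sqrt{q/q_0}$ and
\begin{equation}
p=q\left(1-\tfrac43\theta+\tfrac12\theta^2\right)\quad\text{for }q\le q_0,\qquad p=q_0/6\quad\text{elsewhere}.
\end{equation}
Then $dp/dq=(1-\theta)^2$ for $q\le q_0$. The function $p$ is $C^2$ on the whole phase space, with $p\asymp d^2$ and $|\nabla p|\le Cd$. For $0\le\theta\le1$,
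\begin{equation}
\left(1-\tfrac\theta2\right)p-q\frac{dp}{dq}=q\left(\tfrac16\theta+\tfrac16\theta^2-\tfrac14\theta^3\right)\ge0 .
\end{equation}
Together with Eq.~\eqref{eq:q} this gives $Xp\le(2\lambda-\lambda\theta+C\sqrt{q_0}\,\theta)p$ for $q\le q_0$. Elsewhere $Xp=0$. If $q_0$ is small enough, there is therefore $c_1>0$ such that everywhere
\begin{equation}
Xp\le(2\lambda-c_1d)\,p .
\end{equation}

For an integer $k\ge2$, to be chosen below, define
\begin{equation}
f=(1+p/\sigma^2)^k .
\end{equation}
Until $k$ is fixed, only constants written $C_k$ depend on it. We have $|\nabla f|\le C_kf/\sigma$, and the second derivatives of $f$ are bounded by $C_kf/\sigma^2$. Hence $N^{-1}|\mathcal Df|\le C_ke^{-2\lambda t}f$. Moreover,
\begin{equation}
(\partial_t+X)f=kf\,\frac{Xp-2\lambda p}{\sigma^2+p}\le-kc_1d\,f+kc_1\frac{d\,\sigma^2}{\sigma^2+p}f ,
\end{equation}
and the last fraction is at most $C\sigma$. Therefore
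\begin{equation}\label{eq:f}
(\partial_t+\LL)f\le(-kc_1d+C_k\omega)f .
\end{equation}
Since $p\asymp d^2$ and $\sigma^2\ge1/N$, the weight $f$ satisfies the hypothesis of Eq.~\eqref{eq:schur}.

\subsection{Atoms in the excited modes}

We next construct a time-independent weight $P$ with
\begin{equation}\label{eq:P}
P\asymp(1+N\kappa)^2,\qquad |\nabla P|\le C\sqrt N P,\qquad \LL P\le C(d+N^{-1/2})P .
\end{equation}
For $M=1$ take $P=1$. Otherwise put $\eta=\sqrt Nv^\perp$. On functions of $\eta$, the leading part of $\LL$ at the saddle is
\begin{equation}
\LL_0=X_\perp+\im\big[(\partial_\alpha\partial_\beta\E^{(2)})\,\bar\partial_\alpha\bar\partial_\beta\big],\qquad
X_\perp=i\big[(\partial_\alpha\E^{(2)})\bar\partial_\alpha-(\bar\partial_\alpha\E^{(2)})\partial_\alpha\big].
\end{equation}
Here $\E^{(2)}$ is evaluated at $\eta$, and the indices run over the excited states. We used that the normalization of $u_*+v$ does not affect the holomorphic second derivatives of $\E$ at $v=0$.

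Let $\Lambda=\partial_\alpha\bar\partial_\alpha$. Direct differentiation gives $[\Lambda,X_\perp]=-2\im[(\partial_\alpha\partial_\beta\E^{(2)})\bar\partial_\alpha\bar\partial_\beta]$, which commutes with $\Lambda$. Hence $\LL_0=e^{-\Lambda/2}X_\perp e^{\Lambda/2}$ on polynomials. Since $X_\perp q_\perp=0$, the quartic polynomial
\begin{equation}
P_0(\eta)=e^{-\Lambda/2}\big[q_\perp(\eta)^2\big]+C_0
\end{equation}
satisfies $\LL_0P_0=0$. For large $C_0$ we have $P_0\asymp1+|\eta|^4$.

Choose a smooth cutoff $0\le\psi\le1$, compactly supported in the coordinate chart and equal to one near $u_*$. Set
\begin{equation}
P=\psi\,P_0(\sqrt Nv^\perp)+(1-\psi)(1+N\kappa)^2 .
\end{equation}
On the support of $\psi$ we have $\kappa\asymp|v^\perp|^2$. This gives the first two properties in Eq.~\eqref{eq:P}, and it bounds the second derivatives of $P$ by $CNP$. The field $X$ is tangent to $\kappa=0$, so $|XP|\le CP$. Thus $\LL P\le CP$ everywhere, which is the third property away from $u_*$.

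Near $u_*$, the nonlinear part of $Xv^\perp$ vanishes at $v^\perp=0$, so it is $O(d\,|v^\perp|)$. It contributes $O(d)P$ to $\LL P$. The variation of the principal coefficients of $\mathcal D$ also contributes $O(d)P$. The first-order part of $\mathcal D$ contributes $O(N^{-1/2})P$. What remains is $\LL_0P_0=0$. This proves Eq.~\eqref{eq:P}.

The cross term in $\LL(fP)$ is at most $CN^{-1}|\nabla f||\nabla P|\le C_ke^{-\lambda t}fP$. Equations~\eqref{eq:f} and \eqref{eq:P} thus give
\begin{equation}
(\partial_t+\LL)(fP)\le[(C-kc_1)d+C_k\omega]\,fP .
\end{equation}
We now fix $k$ so large that $kc_1\ge C$ in this inequality, and also that $kc_1d\ge2\lambda(1-s_z/F)$ everywhere. The latter is possible because $1-s_z/F\le Cd^2$.

At $t=0$ the Husimi density is $\cos^{2N}d$ and $fP\le C(1+Nd^2)^{k+2}$. Equations~\eqref{eq:L} and \eqref{eq:kernel} and Gronwall's inequality yield
\begin{equation}\label{eq:moment}
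\int f\,(1+N\kappa)^2\,|\Psi(t,u)|^2du\le C .
\end{equation}
By Eq.~\eqref{eq:symbol}, this bounds the mean number of atoms outside $\phi_0$. Also $1-\hat J_z/(NF)=T(o)$ with $|o|\le C(d^2+1/N)\le C\sigma^2\sqrt f$. Hence, for every vector $\Phi$,
\begin{equation}\label{eq:contrast}
\Big\|\Big(1-\frac{\hat J_z}{NF}\Big)\Phi\Big\|\le C\sigma^2\|\Phi\|_f .
\end{equation}
With $\Phi=\Psi(t)$ we obtain $\langle\hat J_z\rangle=NF[1+O(\sigma^2)]$.

\subsection{The squeezed and antisqueezed components}

Let $\hat A_\pm=\mb e_\pm\cdot\hat{\mb J}$. These are one-body operators, so $i[\hat H,\hat A_\pm]$ has the mean-field value $NX(\mb e_\pm\cdot\mb s)$. Equations~\eqref{eq:sep} and \eqref{eq:symbol} give
\begin{equation}
i[\hat H,\hat A_\pm]=\pm\frac{\lambda}{NF}\hat J_z\hat A_\pm+T(R_\pm),\qquad |R_\pm|\le C(1+N\kappa).
\end{equation}
By Eqs.~\eqref{eq:schur} and \eqref{eq:moment}, $\|T(R_\pm)\Psi\|_f\le C$. The vectors $\Phi_\pm=\hat A_\pm\Psi(t)$ obey
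\begin{equation}\label{eq:Phi}
\dot\Phi_\pm=-i\hat H\Phi_\pm\pm\frac{\lambda}{NF}\hat J_z\Phi_\pm+T(R_\pm)\Psi .
\end{equation}
Using Eqs.~\eqref{eq:L}, \eqref{eq:Jz} and \eqref{eq:f}, and then the choice of $k$, we find
\begin{align}
\frac{d}{dt}\|\Phi_\pm\|_f^2
&\le\int\Big[\pm2\lambda\frac{s_z}{F}-kc_1d+C\omega\Big]f\,|\Phi_\pm(u)|^2du+C\|\Phi_\pm\|_f\nonumber\\
&\le(\pm2\lambda+C\omega)\|\Phi_\pm\|_f^2+C\|\Phi_\pm\|_f .
\end{align}
Since $|\mb e_\pm\cdot\mb s|\le Cd$, Eqs.~\eqref{eq:kernel} and \eqref{eq:schur} give $\|\Phi_\pm(0)\|_f\le C\sqrt N$. Gronwall's inequality, together with $\sqrt Ne^{-\lambda t}\ge1$, then gives
\begin{equation}\label{eq:apriori}
\|\Phi_\pm(t)\|_f\le C\sqrt N e^{\pm\lambda t}.
\end{equation}

We insert this bound back into Eq.~\eqref{eq:Phi}. With Eq.~\eqref{eq:contrast} and $f\ge1$,
\begin{equation}
\Big\|\frac{d}{dt}\big(e^{\mp\lambda t}e^{i\hat Ht}\Phi_\pm\big)\Big\|\le C\big(\sigma^2\sqrt N+e^{\lambda t}\big)\le C\sqrt N\sigma .
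\end{equation}
The time integral of the right side is again at most $C\sqrt N\sigma$. For $\mb e=c_+\mb e_++c_-\mb e_-$, put $\mb e(t)=c_+e^{\lambda t}\mb e_++c_-e^{-\lambda t}\mb e_-$. As $\mb e_+$ and $\mb e_-$ are linearly independent,
\begin{equation}
\big\|e^{i\hat Ht}(\mb e\cdot\hat{\mb J})\Psi(t)-(\mb e(t)\cdot\hat{\mb J})\Psi(0)\big\|\le C\sqrt N\sigma\,|\mb e(t)| .
\end{equation}
The second vector has the norm $|\mb e(t)|\sqrt{NF/2}$. Uniformly for $\mb e$ in the $xy$ plane, we therefore have
\begin{equation}
\|(\mb e\cdot\hat{\mb J})\Psi(t)\|^2=\frac{NF}{2}\,|\mb e(t)|^2\,[1+O(\sigma)] .
\end{equation}
The map $\mb e\mapsto\mb e(t)$ has the matrix
\begin{equation}
\begin{pmatrix}\cosh\lambda t&-\sqrt{\Delta_x/\Delta_y}\,\sinh\lambda t\\
-\sqrt{\Delta_y/\Delta_x}\,\sinh\lambda t&\cosh\lambda t\end{pmatrix}.
\end{equation}
Its determinant is one, and the squares of its entries sum to $2\cosh2r$, with $r$ from Eq.~\eqref{eq:gauss}. Its smaller singular value is thus $e^{-r}$.

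Finally, a rotation by $\pi$ about $\mb z$ preserves $\hat H$ and changes $\Psi(0)$ only by a phase. It acts on the spin in case (a), and on both spin and position in case (b). Hence the mean spin stays along $\mb z$. Since $\langle\hat J_z\rangle=NF[1+O(\sigma^2)]$, we obtain $\xi^2=e^{-2r}[1+O(\sigma)]$ for small $\sigma$. Choosing $\sigma_0$ small enough completes the proof of Theorem~\ref{th:1}.

\section{The three-time uncertainty relation}\label{ap:floor}

We prove Theorem~\ref{th:2}. In this appendix the constants are also independent of $g\le1$.

\subsection{Reduction to one mean-field trajectory}

Consider any sequence $N\to\infty$, with times $t_1<t_2<t_3\le t_1+1$ that may depend on $N$, such that $\delta_N=\max_i\xi^2(t_i)\le1$. Shift the time origin to $t_1$ and write $\Psi=\Psi(t_1)$. Let $\mb e_i$ be an optimal squeezing axis at time $t_i$, and put $y_i=\mb e_i\cdot\mb s\circ\Theta_{t_i}$. Along a subsequence $\delta_N\to\delta$, the shifted times and the axes converge, and the Husimi measures of $\Psi$ converge weakly to a probability measure $\varrho$.

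Integrating Eq.~\eqref{eq:L} gives $e^{i\hat Ht}T(f)e^{-i\hat Ht}=T(f\circ\Theta_t)+O(1/N)$ for smooth $f$ and $0\le t\le1$. The definition of $\xi^2$ and the bound $|\langle\hat{\mb J}\rangle|\le NF$ then imply
\begin{equation}\label{eq:small}
\|T(y_i)\Psi\|\le\sqrt{F\delta_N/(2N)}+C/N .
\end{equation}
By Eq.~\eqref{eq:BT}, $\int y_i^2\,d\varrho=0$. Similarly, the norm of $[\hat H/N-\E(\phi_0\chi_{\mb n})]\Psi$ is conserved and is $O(N^{-1/2})$ in the state \eqref{eq:init}. So $\varrho$ is supported on the energy shell $\E=\E(\phi_0\chi_{\mb n})$.

Let $\psi$ be any smooth real function with $|\psi|\le1$. By Eqs.~\eqref{eq:BT} and \eqref{eq:small},
\begin{equation}
\langle\Psi,T(\psi)T(y_i)T(y_j)\Psi\rangle=\langle T(y_i)\Psi,T(\psi)T(y_j)\Psi\rangle+O(N^{-3/2}).
\end{equation}
Antisymmetrize in $i,j$, multiply by $N$ and take the limit. This gives $|\int\psi\{y_i,y_j\}\,d\varrho|\le F\delta$, and hence $\int|\{y_i,y_j\}|\,d\varrho\le F\delta$. There is therefore a point $u$ on the energy shell with
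\begin{equation}\label{eq:point}
y_i(u)=0,\qquad |\{y_i,y_j\}(u)|\le3F\delta\qquad\text{for all }i,j .
\end{equation}
On this shell $\E_0$ exceeds its minimum by at most $Cg$. By compactness, the distance from $u$ to $\mathcal S$ tends to zero uniformly as $g\to0$. Below, $o(\cdot)$ refers to this limit.

\subsection{A frame along the trajectory}

For $0\le t\le1$ let $\mb s(t)=\mb s(\Theta_tu)$. Let $S(t)\mb e$ be the differential at $u$ of the function $\mb e\cdot\mb s\circ\Theta_t$. We regard the Poisson bracket at $u$ as a bilinear form on differentials. The flow is canonical, so
\begin{equation}
\{S(t)\mb e,S(t)\mb e'\}=\mb s(t)\cdot(\mb e\times\mb e').
\end{equation}
By Eq.~\eqref{eq:torque}, the time derivatives of $\mb s(t)$ and $S(t)$ of each fixed order are $O(g)$. Also $|\mb s(t)|\ge F/2$ for small $g$.

Parallel transport a positively oriented orthonormal basis of the plane normal to $\mb s(t)$, and divide it by $\sqrt{|\mb s(t)|}$. This defines a linear map $B(t)$ from $\mathbb R^2$ onto that plane. The map $E=SB$ obeys $\{Ex,Ex'\}=x\wedge x'$, where $\wedge$ is the determinant of two plane vectors.

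Differentiating this identity shows that the form $Y(x,x')=\{\dot Ex,Ex'\}$ is symmetric. The matrix $Y^\sharp$ defined by $Y^\sharp x\wedge x'=-Y(x,x')$ is thus traceless, and it is $O(g)$ together with its derivatives. Solve $\dot Z=Y^\sharp Z$ with $Z(0)=1$, and replace $B$ by $BZ$. We then have
\begin{equation}\label{eq:frame}
\{Ex,Ex'\}=x\wedge x',\qquad \{\dot Ex,Ex'\}=0,\qquad \dot E,\ \ddot E,\ \dddot E=O(g).
\end{equation}

Fix a unit vector $x$ and let $\mb e(t)=B(t)x$. At $t=0$,
\begin{equation}
\dot Ex=g\,\mathrm d\tau_{\mb e}+S\dot{\mb e},\qquad
\ddot Ex=g\,\mathrm d\{\tau_{\mb e},\E_0\}+S\ddot{\mb e}+O(g^2),
\end{equation}
where $\dot{\mb e},\ddot{\mb e}=O(g)$. Two terms in the bracket of these differentials are negligible.

First, $\{\dot Ex,S\ddot{\mb e}\}=o(g^2)$. The part of $\ddot{\mb e}$ normal to $\mb s$ gives zero by Eq.~\eqref{eq:frame}. The parallel part involves $S\mb s/|\mb s|=\mathrm d|\mb s|$, which is $o(1)$ because $|\mb s|$ is maximal on $\mathcal S$.

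Second, $g\{S\dot{\mb e},\mathrm d\{\tau_{\mb e},\E_0\}\}=o(g^2)$. Indeed, the Jacobi identity and $\{s_a,\E_0\}=0$ give $\{s_a,\{\tau_{\mb e},\E_0\}\}=\{\{s_a,\tau_{\mb e}\},\E_0\}$, which vanishes on $\mathcal S$.

We have $|\mb e(0)|^2\ge1/F$. For sufficiently small $g$, Eq.~\eqref{eq:Gamma} therefore implies
\begin{equation}\label{eq:curv}
\Gamma_x:=\{\dot Ex,\ddot Ex\}\big|_{t=0}=g^2\{\tau_{\mb e},\{\tau_{\mb e},\E_0\}\}(u)+o(g^2)\ge\frac{\Gamma g^2}{2F}.
\end{equation}

\subsection{Comparison of the three axes}

By Eq.~\eqref{eq:point}, $\mb e_i$ is normal to $\mb s(t_i)$. The differential of $y_i$ is thus a multiple of $E(t_i)x_i$ for a unit vector $x_i$, with a factor whose modulus is bounded above and below. Hence $\{E(t_i)x_i,E(t_j)x_j\}=O(\delta)$. We choose the signs so that $x_i\cdot x_1\ge0$.

Equation~\eqref{eq:frame} gives the exact identity
\begin{equation}
\{E(t_i)x_i,E(t_j)x_j\}=x_i\wedge x_j-\int_{t_i}^{t_j}\!dt\int_{t_i}^{t}\!dt'\,\{\dot E(t')x_i,\dot E(t)x_j\}.
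\end{equation}
The double integral is $O(g^2\ell^2)$, so $|x_i-x_1|\le\sqrt2\,|x_1\wedge x_i|\le C(\delta+g^2\ell^2)$. Replacing $x_i$ and $x_j$ by $x_1$ inside the integral thus costs $O(\delta+g^2\ell^4)$. Taylor expansion gives $\{\dot E(t')x_1,\dot E(t)x_1\}=(t-t')\Gamma_{x_1}+O(g^2\ell^2)$. For $i<j$ we conclude that
\begin{equation}
x_i\wedge x_j=\tfrac16\Gamma_{x_1}(t_j-t_i)^3+O(\delta+g^2\ell^4).
\end{equation}

The left sides are additive up to a small error:
\begin{equation}
x_1\wedge x_2+x_2\wedge x_3-x_1\wedge x_3=(x_2-x_1)\wedge(x_3-x_2)=O(\delta+g^2\ell^4).
\end{equation}
For the cubes on the right sides we have instead $(t_2-t_1)^3+(t_3-t_2)^3-\ell^3=-3(t_2-t_1)(t_3-t_2)\ell$. With Eq.~\eqref{eq:curv} this yields
\begin{equation}\label{eq:classical}
\delta\ge cg^2\left[(t_2-t_1)(t_3-t_2)\ell-C\ell^4\right],
\end{equation}
where we may take $c\le1$.

Suppose that Eq.~\eqref{eq:three}, with these constants, failed by a fixed positive margin along a sequence $N\to\infty$. Then $\delta_N\le1$ along that sequence, and a subsequential limit would contradict Eq.~\eqref{eq:classical}. This proves Theorem~\ref{th:2}, including the uniformity in time.

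\begin{thebibliography}{99}
\bibitem{Kitagawa} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
\bibitem{Wineland} D. J. Wineland, J. J. Bollinger, W. M. Itano, F. L. Moore, and D. J. Heinzen, Phys. Rev. A \textbf{46}, R6797 (1992).
\bibitem{KW} D. Kajtoch and E. Witkowska, \emph{Spin squeezing in dipolar spinor condensates}, arXiv:1512.01965.
\bibitem{Opatrny} T. Opatrn\'y, \emph{Twisting tensor and spin squeezing}, arXiv:1408.3265.
\bibitem{Hu} Z. Hu, Q. Li, X. Zhang, L.-G. Huang, H. Zhang, and Y.-C. Liu, \emph{Spin squeezing with arbitrary quadratic collective-spin interaction}, arXiv:2306.04156.
\bibitem{Munoz} M. H. Mu\~noz-Arias, I. H. Deutsch, and P. M. Poggi, \emph{Phase space geometry and optimal state preparation in quantum metrology with collective spins}, arXiv:2211.01250.
\bibitem{Duha} A. Duha, L. Cartwright, and T. Bilitewski, \emph{Scaling and optimal preparation of spin-squeezed states with engineered gap protection}, arXiv:2611.35113.
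\bibitem{Zhang} J. Zhang, S. Chang, and W. Zhang, \emph{Heisenberg-limit spin squeezing with spin Bogoliubov Hamiltonian}, arXiv:2409.02402.
\bibitem{Optical} \emph{Optical two-axis counter-twisting in spinor Bose-Einstein condensates}, arXiv:2612.14946.
\bibitem{Koyluoglu} N. U. Koyluoglu, S. V. Rajagopal, G. L. Moreau, J. A. Hines, O. Markovi\'c, and M. Schleier-Smith, \emph{Squeezing towards the Heisenberg limit with locally interacting spins}, arXiv:2506.16973.
\bibitem{Bahamnia} S. Bahamnia, S. Chaudhary, A. Duha, and T. Bilitewski, \emph{Gap-protected Heisenberg-limited squeezing with locally interacting multi-level spins}, arXiv:2610.02314.
\bibitem{Sinatra1} A. Sinatra, E. Witkowska, J.-C. Dornstetter, Y. Li, and Y. Castin, Phys. Rev. Lett. \textbf{107}, 060404 (2011).
\bibitem{Sinatra2} A. Sinatra, Y. Castin, and E. Witkowska, \emph{Limit of spin squeezing in trapped Bose-Einstein condensates}, arXiv:1303.0299.
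\bibitem{Osborn} J. A. Osborn, Phys. Rev. \textbf{67}, 351 (1945).
\bibitem{Kittel} C. Kittel, Phys. Rev. \textbf{73}, 155 (1948).
\bibitem{Payne} L. E. Payne and H. F. Weinberger, Arch. Ration. Mech. Anal. \textbf{5}, 286 (1960).
\bibitem{Trimborn} F. Trimborn, D. Witthaut, and H. J. Korsch, \emph{Exact number conserving phase-space dynamics of the $M$-site Bose-Hubbard model}, arXiv:0802.1139.
\bibitem{Charles} L. Charles and L. Polterovich, \emph{Sharp correspondence principle and quantum measurements}, arXiv:1510.02450, properties (P2) and (P3) for the Berezin-Toeplitz quantization of a closed K\"ahler manifold.
\bibitem{Dive} P. Dive, Bull. Soc. Math. France \textbf{59}, 128 (1931).
\bibitem{Nikliborc} W. Nikliborc, Math. Z. \textbf{35}, 625 (1932).
\bibitem{Kang} H. Kang and G. W. Milton, \emph{Solutions to the conjectures of P\'olya-Szeg\"o and Eshelby}, arXiv:math/0609374, Sec.~3.
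\bibitem{Gerard} C. G\'erard and J. Sj\"ostrand, Commun. Math. Phys. \textbf{108}, 391 (1987).
\end{thebibliography}

\end{document}
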